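# When does the Ising critical behavior survive in synchronous cellular automata?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ising-like transitions of two-dimensional synchronous probabilistic cellular automata (PCAs) with Glauber rules are studied by exact methods. We determine all ferromagnetic, translation-invariant rules whose time reversal is again a PCA. Apart from equilibrium rules in a moving frame, they are the rules that read a plaquette with four arbitrary weights. For every such rule we find the critical point and prove $\beta=1/8$, $\gamma=7/4$ and $\nu=1$, whatever the anisotropy. The family includes the completely anisotropic PCA whose exponents have been disputed, and its irreversible members have a logarithmically singular entropy production. Synchronism, in contrast, can be relevant. We construct one Glauber rule whose stationary state is exactly the Ising model under sequential updating and the Ashkin–Teller model under synchronous updating. The standard Ashkin–Teller exponents then give $\beta/\nu=1/8$, $\gamma/\nu=7/4$ and any $\nu$ between $2/3$ and $1$, including the value $0.90$ of the "non-Ising class."

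## 1. Introduction

Critical exponents of equilibrium systems depend on little more than dimension, symmetry and conservation laws. Whether this list remains complete away from equilibrium is an old question. A simple test case is a two-dimensional system with up-down symmetry whose sites are all updated at once.

Grinstein *et al.* [1] argued by the renormalization group that such systems belong to the Ising class. Marcq *et al.* [2] then found synchronous coupled map lattices with the Ising ratios $\beta/\nu$ and $\gamma/\nu$ but with $\nu\approx0.9$, while asynchronous versions gave $\nu=1$. Makowiec and Gnaciński (MG) [3] reported this non-Ising class in PCAs too. Takeuchi [4] re-examined those PCAs, measured Ising exponents for Glauber rules at five degrees of anisotropy, and concluded that no non-Ising PCA remained. Later simulations gave Ising exponents for non-reciprocal kinetic Ising models [5], but again a non-Ising $\nu$ for the synchronous Toom rule [6]. All this evidence is numerical or perturbative.

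Exact stationary states are known for some irreversible asynchronous dynamics [7]. For PCAs, the closest work is that of Lancia and Scoppola and its sequels [8], where a three-site Glauber rule is solved by a "weak symmetry" condition. Apollonio *et al.* [9] related its stationary state to the honeycomb Ising model and computed the critical line. They also treated a four-site lattice with three equal couplings, for a reversible dynamics that alternates a rule with its transpose. The stationary state and critical point of the completely anisotropic PCA of [3,4] can be read off from [8,9], although the connection seems to have gone unnoticed.

This paper aims to decide by exact arguments what anisotropy and synchronism can do. We classify the rules with the weak symmetry and prove that all the irreversible ones have Ising exponents. We then show by example that the updating scheme alone can change the universality class.

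## 2. Models

We first consider spins $s_x=\pm1$ on $\mathbb Z^2$, or on a large torus. The spins of the next configuration $s'$ are drawn independently with probabilities

$$p_x(\pm1|s)=\tfrac12\,[1\pm\tanh g h_x(s)],\qquad h_x(s)=\sum_y w_y s_{x+y}. \tag{1}$$

Here $g>0$ is the control parameter. The weights $w_y\ge0$ have a finite support $S$ that is not contained in a line. The *cross rule* of [4] has weight $1$ at $0,e_1,-e_2$ and weight $\alpha$ at $-e_1,e_2$.

A *plaquette rule* has weights $w_1,\dots,w_4$ at
$$y_1=0,\qquad y_2=e_1,\qquad y_3=e_1+e_2,\qquad y_4=e_2,$$
at least three of them positive. We put $K_i=gw_i$ and take indices modulo 4. The series $w=(1,1,a,1)$ runs from an isotropic rule at $a=1$ to the mirror image of the cross rule with $\alpha=0$ at $a=0$.

The second model, the *decorated rule*, has a principal spin $s_x$ at each site of $\mathbb Z^2$. Each bond $e=(x,y)$ with $y=x+e_1$ or $x+e_2$ carries five auxiliary spins $b_e,u_e^\pm,v_e^\pm$. For fixed $J>0$, symmetric couplings $J_{ij}$ between all these spins are defined by

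$$-H=\sum_e\Big\{g\,b_e(s_x+s_y)+J\sum_{\varsigma=\pm}\big[u_e^\varsigma(s_x+s_y)+v_e^\varsigma(s_x-s_y)+\varsigma\,u_e^\varsigma v_e^\varsigma\big]\Big\}. \tag{2}$$

When updated, spin $i$ takes the value $\pm1$ with probability $\frac12[1\pm\tanh\sum_jJ_{ij}s_j]$. We compare synchronous and random sequential updating of this one rule. Both are local and up-down symmetric, with strictly positive transition probabilities.

## 3. Methodology

We use the standard description of one time step as a two-layer Ising model [10]. On a torus, the transition probability of rule (1) satisfies

$$Z(s)P(s'|s)=\exp\Big(g\sum_{x,y}w_y\,s'_xs_{x+y}\Big),\qquad Z(s)=\prod_x2\cosh gh_x(s). \tag{3}$$

Summing over $s$ gives $\tilde Z(s')$, where $\tilde Z$ is defined like $Z$ with the reflected weights $w_{-y}$.

Call $w$ *centrally symmetric* if $w_y=w_{d-y}$ for some $d\in\mathbb Z^2$. This says that the exponent in (3) is symmetric between the layers when the new spins are displaced by $d/2$. It is therefore the condition for detailed balance in some uniformly moving frame. A plaquette rule satisfies it only if $w_1=w_3$ and $w_2=w_4$.

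Following Vasilyev [11], call the rule *quasi-reversible* if, on every large torus, its time-reversed stationary chain also updates the spins independently. This is equivalent to the weak symmetry $Z=\tilde Z$ of [8]. Indeed, if $\pi$ is the stationary distribution, the reversed kernel is

$$\frac{\pi(s)}{Z(s)\,\pi(s')}\exp\Big(g\sum_{x,y}w_y\,s'_xs_{x+y}\Big).$$

It factorizes over the $s_x$ exactly when $\pi/Z$ does. Since $\pi/Z$ is even under $s\to-s$, it must then be constant. By (3), $\pi\propto Z$ is stationary exactly when $Z=\tilde Z$.

To solve this condition, expand
$$\ln 2\cosh gh_0(s)=\sum_{A\subset S}f_A\prod_{y\in A}s_y .$$
Only sets of even size occur. The coefficient of $\prod_{y\in B}s_y$ is $\Gamma(B)=\sum_zf_{B+z}$ in $\ln Z$, and $\Gamma(-B)$ in $\ln\tilde Z$. The condition is thus

$$\Gamma(B)=\Gamma(-B)\quad\text{for all finite nonempty }B\subset\mathbb Z^2. \tag{4}$$

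It holds if $w$ is centrally symmetric. It also holds, for arbitrary weights, if $S$ lies in the vertex set of a parallelogram. In that case the only sets that occur are pairs and the parallelogram itself, and each is a translate of its negative.

Conversely, suppose that (4) holds on an interval of $g$. By analyticity it holds for all $g$. For $|A|=4$ we have $f_A=-2g^4\prod_{y\in A}w_y+O(g^6)$, so

$$\sum_z\prod_{y\in B}w_{y+z}=\sum_z\prod_{y\in B}w_{z-y}\qquad\text{whenever }|B|=4. \tag{5}$$

Choose a linear form that is injective on $\mathbb Z^2$. Let $y^-$ and $y^+$ be the points of $S$ where it is smallest and largest, and write $x^*=y^-+y^+-x$. No nonzero translation keeps both $y^\pm$ in $S$. Hence for $B=\{y^-,y^+,x,y\}$ each side of (5) reduces to one term, and

$$w_xw_y=w_{x^*}w_{y^*}\qquad\text{for all distinct }x,y\notin\{y^-,y^+\}. \tag{6}$$

If $|S|=3$, then $S$ already lies in a parallelogram. If $|S|\ge4$, (6) shows that $S=S^*$, so $S$ is a parallelogram when $|S|=4$.

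If $|S|\ge5$, the positive ratios $r_x=w_x/w_{x^*}$ obey $r_xr_y=1$ for all pairs in $S\setminus\{y^\pm\}$. This set has at least three points, so all these ratios equal $1$. The convex hull of $S$ has a second pair of opposite vertices, with the same centre. Repeating the argument with that pair gives $w_{y^+}=w_{y^-}$ as well. We have proved:

**Theorem 1.** *Rule (1) is quasi-reversible on some interval of $g$ if and only if $w$ is centrally symmetric or $S$ consists of three or four vertices of a parallelogram. It is then quasi-reversible for all $g$.*

In the second case, pass to a moving frame and split $\mathbb Z^2$ into cosets of the lattice spanned by the sides of the parallelogram. The PCA becomes a collection of independent plaquette rules. So plaquette rules cover every quasi-reversible case that is out of equilibrium in all frames.

## 4. Derivation of critical exponents

Fix a plaquette rule. Place each new spin at the centre of the plaquette that it reads. The two-layer model (3) is then the checkerboard Ising model: a square lattice in which every vertex and every face touches one bond of each type $K_1,\dots,K_4$. If one weight vanishes, it is the honeycomb model. Below, $c$ and $C$ denote positive constants that depend only on $w$.

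**(I) Stationary states on $\mathbb Z^2$.** Summing out the new spins maps Gibbs states of the two-layer model to Gibbs states with weight $Z$. Conversely, a Gibbs state $\mu$ with weight $Z$ gives the two-layer state $\mu(ds)P(ds'|s)$, whose single-spin conditional probabilities are those of (3). The same statements hold for the other layer and $\tilde Z$.

The two-layer model is ferromagnetic, so its plus state dominates all its Gibbs states. The two marginals of the plus state are therefore the maximal Gibbs states for $Z$ and for $\tilde Z$. By (4) these weights define the same Gibbs states, so the two marginals coincide. Their common value $\mu^+$ is stationary.

The PCA is monotone. From the all-plus configuration it therefore converges to its maximal stationary state $\bar\mu$, which is translation invariant and dominates $\mu^+$. We now use Proposition 2.2 of [12]:

> If a local, translation-invariant PCA with positive transition probabilities has a translation-invariant stationary Gibbs state, then all its translation-invariant stationary states are Gibbs for the same interaction.

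It follows that $\bar\mu=\mu^+$. The same holds for the minus state. By monotonicity, the PCA is ergodic exactly when the magnetization $M$ of $\mu^+$ vanishes.

**(II) Critical point.** We use Baxter's elliptic parametrization [13]. For $\kappa<1$ put

$$\varphi_i=\arctan\sinh2K_i,\qquad \theta_i=\frac\pi2\,\frac{F(\varphi_i|\kappa)}{F(\pi/2\,|\kappa)},\qquad F(\varphi|\kappa)=\int_0^\varphi\frac{du}{\sqrt{1-\kappa\sin^2u}}. \tag{7}$$

The derivative $\partial_\kappa\ln F(\varphi|\kappa)$ is a weighted average over $[0,\varphi]$ of the increasing function $\sin^2u/[2(1-\kappa\sin^2u)]$. It therefore increases with $\varphi$. For $w_i>0$ this gives $\partial_\kappa\theta_i<0$, while $\partial_g\theta_i>0$. Moreover, $\theta_i\to\pi/2$ as $\kappa\to-\infty$, and $\theta_i\to0$ as $\kappa\to1$. Since at least three weights are positive, the equation

$$\theta_1+\theta_2+\theta_3+\theta_4=\pi \tag{8}$$

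has a unique solution $\kappa(g)$. It is analytic, with $\kappa'(g)>0$.

This solution vanishes at the unique $g=g_c$ where $\sum_i\varphi_i=\pi$. Expansion in $\tanh K_i=\tan(\varphi_i/2)$ gives the identity

$$\begin{aligned}D&\equiv\cosh(K_1+K_2+K_3+K_4)-\cosh(K_1+K_2-K_3-K_4)\\&\quad-\cosh(K_1-K_2+K_3-K_4)-\cosh(K_1-K_2-K_3+K_4)\\&=-2\Big(\prod_i\cosh2K_i\Big)^{1/2}\cos\Big(\frac12\sum_i\varphi_i\Big),\end{aligned} \tag{9}$$

so $g_c$ is the unique positive root of $D=0$. We write $t=|g-g_c|$.

Make each bond of type $i$ the diagonal of a unit rhombus with angle $2\theta_i$ at the ends of the bond. By (8), the angles add up to $2\pi$ around each vertex. Around a face they add up to $\sum_i(\pi-2\theta_i)=2\pi$. In the honeycomb case each of the three types occurs twice on a face, and the sum is again $2\pi$.

The rhombi therefore tile the plane periodically. The old spin $x$ sits at $A_gx$, where $A_g$ is an invertible linear map, continuous in $g$. Near $g_c$ the angles stay bounded away from $0$.

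**(III) Exponents.** We need three results on planar Ising models. The first two concern tilings by unit rhombi, with angles bounded away from $0$ and couplings related to the angles by (7). In [14], $\kappa$ is the squared elliptic modulus.

- **(a)** For $\kappa>0$ the spontaneous magnetization is $\kappa^{1/8}$ (Baxter's formula, [14, Proposition 1.5]).
- **(b)** Let the distance $r$ between two spins tend to infinity, with $\kappa r\to z\neq0$ or with $\kappa=z=0$. The tiling may vary along the sequence. Then $r^{1/4}\langle\sigma\sigma'\rangle\to\mathcal F(z)$, where $\mathcal F$ is the scaling function of the square-lattice Ising model, and $\mathcal F(z)\to\mathcal F(0)>0$ as $z\to0$ [14, Theorem 1.1].
- **(c)** Suppose that the bonds of a planar graph carry angles $\vartheta_e$ adding up to $\pi$ at each vertex, and that $\tanh K_e\le\rho\tan(\vartheta_e/2)$. Then the Kac–Ward transition matrix $\Lambda$ has norm at most $\rho$, for any signs of its weights. For suitable signs, the correlation of two spins with free boundary conditions is at most the sum of the moduli of the entries of $(1-\Lambda)^{-1}$ between their incident bonds [15, Lemmas 3.3 and 4.1].

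By (a), $M=\kappa(g)^{1/8}$ for $g>g_c$. Griffiths' inequality makes $M$ nondecreasing in $g$, so $M=0$ for $g\le g_c$.

Let $G(x)=\langle s_0s_x\rangle$ in $\mu^+$, and put $A=A_{g_c}$. By (b),

$$|Ax|^{1/4}\,G(x)\to\mathcal F\big(\kappa'(g_c)\,z\big) \tag{10}$$

when $|x|\to\infty$ with $(g-g_c)|Ax|\to z\ne0$, or with $g=g_c$ and $z=0$.

Now take $g<g_c$ close to $g_c$. Griffiths' inequality and (10) at $g_c$ give

$$G(x)\le C|x|^{-1/4}\qquad(x\neq0). \tag{11}$$

Apply (c) with $\vartheta_i=\varphi_i(g_c)$ and
$$\rho=\max_{i:\,w_i>0}\frac{\tanh gw_i}{\tanh g_cw_i}\le1-ct .$$
The Gibbs state is unique here, so free boundary conditions may be used. Since $\Lambda$ connects only consecutive bonds, the terms of $\sum_n\Lambda^n$ with $n<|x|-1$ do not contribute. Hence

$$G(x)\le Ct^{-1}e^{-ct|x|}. \tag{12}$$

In the other direction, (10) provides a fixed small $\delta>0$ such that, for small $t$,

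$$G(x)\ge ct^{1/4}\qquad\text{when }\delta\le t|x|\le2\delta. \tag{13}$$

For the susceptibility $\chi=\sum_xG(x)$, sum (13) over its annulus to get a lower bound. For an upper bound, use (11) up to $|x|=Ct^{-1}\ln(1/t)$ and (12) beyond. The result is

$$c\,t^{-7/4}\le\chi\le C\,[t^{-1}\ln(1/t)]^{7/4}. \tag{14}$$

Griffiths' inequality also gives $G(x+y)\ge G(x)G(y)$. The inverse correlation length $\xi^{-1}=-\lim_n n^{-1}\ln G(ne_1)$ therefore exists and equals the infimum over $n$. From (12) and (13),

$$c\,t\le\xi^{-1}\le C\,t\ln(1/t). \tag{15}$$

The same argument works in every lattice direction. We have proved:

**Theorem 2.** *Every plaquette rule is ergodic for $g\le g_c$, where $g_c$ is the positive root of $D=0$. For $g>g_c$, the two uniform initial configurations converge to stationary states with magnetizations $\pm\kappa(g)^{1/8}$. The scaling law (10) holds, and (14) and (15) hold as $g\uparrow g_c$. Thus, for all weights,*
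$$\beta=\tfrac18,\qquad\gamma=\tfrac74,\qquad\nu=1,\qquad\eta=\tfrac14 .$$

**(IV) Entropy production.** Let $\Pi\geq0$ be the stationary mean log-ratio of the probabilities of a step and of its reverse, per site. We take it in the frame where each new spin sits at the centre of its plaquette. A bond that carries $K_i$ in the forward step carries $K_{i+2}$ in the reverse step, and the normalization terms cancel by stationarity. In the thermodynamic limit,

$$\Pi=\sum_i(K_i-K_{i+2})\,\langle s'_0s_{y_i}\rangle=\sum_i(K_i-K_{i+2})\frac{\partial\psi}{\partial K_i}. \tag{16}$$

Here $\psi$ is the logarithm of the checkerboard partition function per cell. Its known expression [16] can be written as

$$\psi=\ln2+\frac1{8\pi^2}\int_{[-\pi,\pi]^2}\ln\Big[D^2+2\sum_{i<j}\sinh2K_i\sinh2K_j\,\big(1-\cos q\cdot(y_i-y_j)\big)\Big]\,d^2q .$$

The sum over $i<j$ vanishes only at $q=0$, where it has a nondegenerate minimum. An analytic change of variables turns the bracket into $D^2+|q|^2$ near that point. Radial integration then gives
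$$\psi=\psi_0-\psi_1D^2\ln|D|,$$
with $\psi_0$ and $\psi_1$ analytic in the $K_i$, and $\psi_1>0$ at criticality.

By (9), $\partial D/\partial K_i$ at $D=0$ equals $1/\cosh2K_i$ times a positive factor independent of $i$. Differentiating (16), we obtain

$$\frac{d\Pi}{dg}=\Pi_1\ln\frac1t\;\sum_{i=1,2}(K_i-K_{i+2})\Big(\frac1{\cosh2K_i}-\frac1{\cosh2K_{i+2}}\Big)+O(1),$$

with a constant $\Pi_1>0$. The sum is negative unless $w$ is centrally symmetric. Since $\Pi\ge0$, we conclude:

**Theorem 3.** *For a plaquette rule that is not centrally symmetric, $\Pi(g_c)>0$, and $d\Pi/dg$ tends to $-\infty$ in proportion to $\ln(1/t)$ on both sides of $g_c$.*

**(V) The decorated rule.** We sum out the auxiliary spins by the decoration transformation [17]. The identity needed is

$$\sum_{u,v=\pm1}e^{uX+vY+\varsigma Juv}=4\cosh J\cosh X\cosh Y\,\big(1+\varsigma\tanh J\tanh X\tanh Y\big). \tag{17}$$

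Under sequential updating the stationary distribution is proportional to $e^{-H}$. In (17) we then have $X=J(s_x+s_y)$ and $Y=J(s_x-s_y)$. One of these vanishes and the other is $\pm2J$, so the spins $u,v$ contribute only a constant. The sum over $b_e$ gives a factor proportional to $e^{Ks_xs_y}$, where $e^{2K}=\cosh2g$.

Under synchronous updating, symmetry of the couplings makes the stationary law of two successive configurations proportional to $\exp\sum_{i,j}J_{ij}s'_is_j$. Write $\sigma$ and $\tau$ for the old and new principal spins. The sums over $b_e$ and $b_e'$ give a factor proportional to $e^{K(\sigma_x\sigma_y+\tau_x\tau_y)}$. For each $\varsigma$, the remaining spins form two pairs:

$$\begin{aligned}(u',v):&\quad X=J(\sigma_x+\sigma_y),\quad Y=J(\tau_x-\tau_y),\\(u,v'):&\quad X=J(\tau_x+\tau_y),\quad Y=J(\sigma_x-\sigma_y).\end{aligned}$$

The four factors $\cosh X$, $\cosh Y$ multiply to the constant $\cosh^22J$. If $\sigma_x\sigma_y=\tau_x\tau_y$, both brackets in (17) equal $1$. Otherwise one equals $1$ and the other equals $1\pm\varsigma T$, with $T=\tanh J\tanh^22J$ and a sign independent of $\varsigma$. The product over $\varsigma=\pm$ is then $1-T^2$. This proves:

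**Theorem 4.** *Define $K$ and $\lambda$ by $e^{2K}=\cosh2g$ and $e^{-2\lambda}=1-\tanh^2J\tanh^42J$. On a torus, under sequential updating, the stationary law of the principal spins is the square-lattice Ising model with coupling $K$, for every $J$. Under synchronous updating, two successive principal configurations have the Ashkin–Teller law*

$$\mathrm{Prob}(\sigma,\tau)\propto\exp\sum_{(x,y)}\big[K(\sigma_x\sigma_y+\tau_x\tau_y)+\lambda\,\sigma_x\sigma_y\tau_x\tau_y\big]. \tag{18}$$

*Every $\lambda>0$ is obtained for a suitable $J$.*

For $0<\lambda<\frac14\ln3$, model (18) orders at $\sinh2K=e^{-2\lambda}$ [18]. The exponents of the spin $\sigma$ there are [19]

$$\frac\beta\nu=\frac18,\qquad\frac\gamma\nu=\frac74,\qquad\nu=\frac{2-y}{3-2y},\qquad\cos\frac{\pi y}2=\frac{e^{4\lambda}-1}2,\quad 0<y<1. \tag{19}$$

These are the standard values from the eight-vertex mapping and the Coulomb gas. We quote them and do not claim a rigorous derivation. For small $\lambda\ne0$, the departure of the thermal exponents from their Ising values has been proved rigorously [20].

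## 5. Results and discussions

Table 1 compares our results with the earlier measurements.

**Table 1.** Critical points and exponents.

| Model | $g_c$ | $\beta/\nu$ | $\gamma/\nu$ | $\nu$ | Basis |
|---|---|---|---|---|---|
| Cross, $\alpha=0$ | 0.6580 | | | 0.93(3) | simulation [3] |
| Cross, $\alpha=0$ | 0.65855(16) | 0.124(3) | 1.75(1) | 0.99(3) | simulation [4] |
| Cross, $\alpha=0$ | $\frac12\ln(2+\sqrt3)$ | 1/8 | 7/4 | 1 | Theorem 2 |
| Plaquette, any weights | $D=0$ | 1/8 | 7/4 | 1 | Theorem 2 |
| Decorated, sequential | $\sinh2K=1$ | 1/8 | 7/4 | 1 | Theorem 4 |
| Decorated, synchronous | $\sinh2K=e^{-2\lambda}$ | 1/8 | 7/4 | $\frac{2-y}{3-2y}$ | Theorem 4 and (19) |

For the series $w=(1,1,a,1)$, the critical line is
$$\cosh\,(3+a)g_c=3\cosh\,(1-a)g_c .$$
At $a=0$ it gives $g_c=0.658479\ldots$, which lies within Takeuchi's error bar. MG's value is too low by about $5\times10^{-4}$, the shift that Takeuchi found sufficient to produce $\nu\approx0.93$. The disagreement is thus decided in favor of [4].

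Throughout the plaquette family, anisotropy enters the scaling law (10) only through the linear map $A$ and the scale factor $\kappa'(g_c)$. The irreversible rules nevertheless produce entropy at criticality. Theorem 3 gives an exact instance of the logarithmic singularity observed numerically in the majority-vote model [21].

The decorated rule behaves differently. Choose $J$ so that $e^{4\lambda}=1+2\cos(7\pi/16)$. Then $y=7/8$, and (19) gives $\nu=9/10$ with the Ising ratios $\beta/\nu$ and $\gamma/\nu$. The same rule has $\nu=1$ when updated sequentially. This is the pattern reported in [2], and to our knowledge it is the first exact realization of that pattern by a PCA.

The cause is a symmetry that exists only under synchronous updating. Flip the principal spins at even times, flip the auxiliary spins at odd times, and exchange the labels $\varsigma=\pm$ at all times. This operation preserves the law of trajectories. The decorated rule satisfies detailed balance, so neither locality, up-down symmetry nor equilibrium guarantees the Ising class for a synchronous PCA. We do not claim that the same mechanism operates in coupled map lattices.

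Our results do not cover all the models of [4]. By Theorem 1, the cross rule with $0<\alpha<1$ is not quasi-reversible on any interval of $g$. At $\alpha=1$ it is reversible, but its two-layer graph is not planar. For these rules and for the majority-vote rules, the evidence remains numerical. Also, our $\gamma$ describes fluctuations, as in [4], and not the response to an applied field.

In conclusion, every irreversible, quasi-reversible ferromagnetic Glauber rule on $\mathbb Z^2$ has Ising exponents, whatever its anisotropy. Once couplings of both signs and several spins per cell are allowed, synchronous updating alone can change the universality class.

## References

[1] G. Grinstein, C. Jayaprakash, Y. He, Phys. Rev. Lett. 55 (1985) 2527.

[2] P. Marcq, H. Chaté, P. Manneville, Phys. Rev. Lett. 77 (1996) 4003; Phys. Rev. E 55 (1997) 2606.

[3] D. Makowiec, P. Gnaciński, Lect. Notes Comput. Sci. 2493 (2002) 104.

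[4] K. Takeuchi, Physica D 223 (2006) 146; arXiv:cond-mat/0604379.

[5] M. Akritidis, A. Garcés, A. Vasilopoulos, M. Carosi, D. Levis, N. G. Fytas, arXiv:2606.06981.

[6] A. Ray, R. Laflamme, A. Kubica, arXiv:2304.03240.

[7] H. Künsch, Z. Wahrsch. Verw. Gebiete 66 (1984) 407; C. Godrèche, A. J. Bray, J. Stat. Mech. (2009) P12016.

[8] C. Lancia, B. Scoppola, arXiv:1307.2148; P. Dai Pra, B. Scoppola, E. Scoppola, arXiv:1407.6650; A. Procacci, B. Scoppola, E. Scoppola, arXiv:1606.03638.

[9] V. Apollonio, R. D'Autilia, B. Scoppola, E. Scoppola, A. Troiani, arXiv:1906.02546; arXiv:1904.06257.

[10] P. Peretto, Biol. Cybern. 50 (1984) 51; J. L. Lebowitz, C. Maes, E. R. Speer, J. Stat. Phys. 59 (1990) 117.

[11] N. B. Vasilyev, Lect. Notes Math. 653 (1978) 99.

[12] P. Dai Pra, P.-Y. Louis, S. Rœlly, ESAIM Probab. Stat. 6 (2002) 89; arXiv:1604.07970.

[13] R. J. Baxter, Proc. R. Soc. Lond. A 404 (1986) 1.

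[14] D. Chelkak, K. Izyurov, R. Mahfouf, Ann. Probab. 51 (2023) 840; arXiv:2104.12858.

[15] M. Lis, Commun. Math. Phys. 370 (2019) 507; arXiv:1712.08736.

[16] T. Utiyama, Prog. Theor. Phys. 6 (1951) 907; C. Fan, F. Y. Wu, Phys. Rev. B 2 (1970) 723.

[17] M. E. Fisher, Phys. Rev. 113 (1959) 969.

[18] Y. Aoun, M. Dober, A. Glazman, Commun. Math. Phys. 405 (2024) 37.

[19] R. J. Baxter, *Exactly Solved Models in Statistical Mechanics*, Academic Press, 1982, Section 12.9.

[20] V. Mastropietro, Commun. Math. Phys. 244 (2004) 595; G. Benfatto, P. Falco, V. Mastropietro, Commun. Math. Phys. 292 (2009) 569.

[21] L. Crochik, T. Tomé, Phys. Rev. E 72 (2005) 057103.
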